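\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bI}{\mathbf{I}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\keywords{Non-uniformly parabolic equations; $p,q$-growth; Measure data; Riesz potentials; Gradient estimates.}
\subjclass[2020]{35K59, 35B65, 35R06, 31C45}

\begin{document}
\title[Potential estimates under $p,q$-growth]{Gradient potential estimates for\\ parabolic equations with $p,q$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the spatial gradient of solutions to non-uniformly parabolic equations with $p,q$-growth and measure data, pointwise, by the caloric Riesz potential of the datum, and we deduce a criterion for the continuity of the gradient. The exponents are required to satisfy $\max\{q,2\}<p+\frac{2}{n+1}$. Examples show that the estimate is optimal for $q\le 2$, and that no estimate of this kind exists for $q>p+\frac2n$.
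\end{abstract}

\maketitle

\section{Introduction}

This paper concerns pointwise gradient bounds for solutions of parabolic equations of the form
\begin{equation}\label{eq}
u_t-\dv A(t,Du)=\mu\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is open and $\mu$ is a signed Radon measure. The equation need not be uniformly parabolic: the ratio between the largest and the smallest eigenvalue of $A_\xi(t,\xi)$ may tend to infinity with $|\xi|$.

We assume that $A:(0,T)\times\R^n\to\R^n$ is a Carath\'eodory map, of class $C^1$ with respect to $\xi$ for $|\xi|>1$. We also assume that there are exponents $1<p\le q$ and constants $0<\nu\le L$ such that, for a.e.\ $t$,
\begin{equation}\label{H1}
\langle A(t,\xi)-A(t,\xi'),\xi-\xi'\rangle\ge0,\qquad |A(t,\xi)|\le L(1+|\xi|)^{q-1}
\end{equation}
for all $\xi,\xi'\in\R^n$, and
\begin{equation}\label{H2}
\left\{
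\begin{array}{l}
\langle A_\xi(t,\xi)\zeta,\zeta\rangle\ge\nu(1+|\xi|)^{p-2}|\zeta|^2,\\[3pt]
|A_\xi(t,\xi)|\le L(1+|\xi|)^{q-2},\\[3pt]
|A_\xi(t,\xi)-A_\xi(t,\xi)^T|\le L(1+|\xi|)^{\frac{p+q-4}{2}}
\end{array}\right.
\end{equation}
for $|\xi|>1$ and $\zeta\in\R^n$. These are the $p,q$-growth conditions of Marcellini \cite{Mar}. The third one is automatic if $A$ is a gradient in $\xi$, or if $p=q$. No regularity in time is needed. The numbers $n,p,q,\nu,L$ will be called the \emph{data}. A \emph{weak solution} is a function $u\in L^q_{\rm loc}(0,T;W^{1,q}_{\rm loc}(\Omega))$ that satisfies \eqref{eq} in the sense of distributions.

For $z_0=(x_0,t_0)$ we write $Q_R(z_0)=B_R(x_0)\times(t_0-R^2,t_0)$. The caloric Riesz potential of $\mu$ is
\[
\bI^\mu(z_0,R)=\int_0^R\frac{|\mu|(Q_\varrho(z_0))}{\varrho^{n+1}}\,\frac{d\varrho}{\varrho}.
\]
Denoting by $\bar u(t)$ the mean value of $u(\cdot,t)$ on $B_R(x_0)$, we also set
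\[
E(u;z_0,R)=\sup_{t_0-R^2<t<t_0}\frac1{R^{n+1}}\int_{B_R(x_0)}|u(x,t)-\bar u(t)|\,dx .
\]
This quantity is finite for every weak solution, see Section \ref{s:prel}. The following is our main theorem.

\begin{theorem}\label{t:main}
Let $A$ satisfy \eqref{H1} and \eqref{H2} with
\begin{equation}\label{gap}
\max\{q,2\}<p+\frac{2}{n+1},
\end{equation}
and set
\begin{equation}\label{kappa}
\kappa=1-\frac{n+1}{2}\big(\max\{q,2\}-p\big)\in(0,1].
\end{equation}
If $u$ is a weak solution of \eqref{eq}, then
\begin{equation}\label{main}
|Du(z_0)|\le C\big(1+\bI^\mu(z_0,R)+E(u;z_0,R)\big)^{1/\kappa}
\end{equation}
whenever $Q_R(z_0)\Subset\Omega_T$ and $z_0$ is a Lebesgue point of $Du$ with respect to the cylinders $Q_\varrho(z_0)$. The constant $C$ depends only on the data.
\end{theorem}

The estimate is stable under $L^1$-convergence (Corollary \ref{c:limit}). It therefore extends to solutions of infinite energy obtained by approximation of the measure, as in \cite{BG}. It also leads to a continuity criterion.

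\begin{theorem}\label{t:cont}
In addition to the assumptions of Theorem \ref{t:main}, suppose that $A(t,\cdot)\in C^1(\R^n)$ and that \eqref{H2} holds for every $\xi\in\R^n$. If $\bI^\mu(\cdot,R)\to0$ locally uniformly in $\Omega_T$ as $R\to0$, then $Du$ has a continuous representative.
\end{theorem}

The assumption on $\mu$ holds in the Lorentz space $L^{n+2,1}_{\rm loc}$. It also holds for possibly singular measures with $|\mu|(Q_\varrho)\le c\varrho^{n+1+\varepsilon}$, $\varepsilon>0$. A model for Theorem \ref{t:main} is the anisotropic equation
\[
u_t-\dv\big(|Du|^{p-2}Du\big)-\big(|u_{x_n}|^{q-2}u_{x_n}\big)_{x_n}=\mu,\qquad q\ge\max\{p,2\}.
\]

Our third result shows that a gap condition is necessary, and that the linear dependence on the potential is lost as soon as $p<q$.

\begin{theorem}\label{t:ex}
Let $1<p\le q$ and
\[
\beta=\max\Big\{\frac n2(q-p),\ \frac{n+1}{2}(2-p)\Big\}.
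\]
There exist a constant $c$ and a convex function $f\in C^\infty(\R^n)$, with $A=Df$ satisfying \eqref{H1} and \eqref{H2} for all $\xi$, which have the following property. For every $M\ge1$ there is $u\in C_0^\infty(\R^{n+1})$ such that, with $\mu=u_t-\dv A(Du)$,
\[
|u|\le1,\qquad |Du(0)|=M,\qquad \bI^\mu(0,1)\le c\int_0^M\frac{ds}{(1+s)^{\beta}}.
\]
\end{theorem}

Hence \eqref{main} can hold with an exponent $\vartheta$ in place of $1/\kappa$ only if $\beta<1$ and $\vartheta\ge1/(1-\beta)$. If $\beta>1$, then $|Du(z_0)|$ may be arbitrarily large while $\bI^\mu$ and $E$ stay bounded.

For $q\le2$ we have $\beta=1-\kappa$, so both \eqref{gap} and the exponent in \eqref{main} are optimal. In particular the number $\frac2{n+1}$ in \eqref{gap} cannot be replaced by a larger one. For $q>2$ the two results do not quite meet. If $p\ge2$, for instance, they differ by the replacement of $n+1$ with $n$. We do not determine the best exponent when $q>\max\{p,2\}$, nor whether an estimate holds for $p>\frac{2n}{n+1}$ and $p+\frac2{n+1}\le q<p+\frac2n$.

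Let us describe the earlier work. Pointwise potential bounds for solutions of nonlinear elliptic equations go back to Kilpel\"ainen and Mal\'y \cite{KiM}, and bounds for the gradient to Mingione \cite{Min}. For parabolic equations with standard growth, $p=q$, the gradient was estimated in terms of $\bI^\mu$ by Duzaar and Mingione \cite{DM} when $p=2$. Kuusi and Mingione treated $p\ge2$ in \cite{KM2} and $2-\frac1{n+1}<p\le2$ in \cite{KM1}, and Dong and Zhu \cite{DZ} reached $p>\frac{2n}{n+1}$. In these results the potential appears with exponent $1$ if $p\ge2$, and with exponent $\frac{2}{(n+1)p-2n}$ if $p<2$. For $p=q$, conditions \eqref{gap} and \eqref{kappa} give exactly this range and these exponents. Several of these papers allow Dini continuous dependence on $x$, which we do not consider.

For $p<q$, B\"ogelein, Duzaar and Marcellini \cite{BDM} proved that weak solutions of the homogeneous equation have a locally bounded gradient if $2\le p\le q<p+\frac4n$. See Singer \cite{Sin} for $p<2$ and De Filippis \cite{DF} for Sobolev coefficients. In the elliptic case, Beck and Mingione \cite{BM} and Bella and Sch\"affner \cite{BS} obtained Lipschitz bounds under borderline integrability conditions on the right-hand side, which has to be a function. Baroni \cite{Bar} has recently treated measure data for elliptic double phase equations, whose eigenvalue ratio is bounded at each point. To our knowledge, no pointwise gradient potential estimate was available for parabolic equations under \eqref{H2} with $p<q$. Theorem \ref{t:ex} also shows that potential estimates need a smaller gap than Lipschitz estimates. For $p\ge2$ and $p+\frac2n<q<p+\frac4n$ the theorem of \cite{BDM} applies, but the potential estimate fails.

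We now outline the method. The proofs in \cite{DM,KM1,KM2,DZ} compare $u$ with solutions $v_j$ of the homogeneous equation on shrinking cylinders, and use the decay of the oscillation of $Dv_j$. The rate of this decay comes from the De Giorgi--Nash theorem, whose H\"older exponent can be exponentially small in a power of the ellipticity ratio, as shown by Guerra \cite{Gue}. Here the ratio is a power of the gradient that we want to bound, so such constants cannot be absorbed.

We keep the comparison maps, but we follow only their Lipschitz constants. Theorem \ref{t:apriori} states that if a homogeneous solution is at $L^1$-distance $m$ from an $S$-Lipschitz function, then on a smaller cylinder its gradient is at most $S+cS^{1-\kappa}m$. Since the coefficient of $S$ is exactly one and the error is linear in $m$, the errors can be added over all scales, like the levels in \cite{KiM,Min}. The proof combines Moser's iteration \cite{Mos} with a one-sided interpolation inequality. We track the ellipticity ratio explicitly, as in \cite{BS}, and absorb a sublinear power of $\|Dv\|_\infty$, as in \cite{Mar,CMMP}. The distance between consecutive comparison maps is controlled by the classical $L^1$-contraction property, which uses only the monotonicity of $A$.

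The paper is organized as follows. Section \ref{s:prel} collects the notation and three lemmas. Section \ref{s:apriori} contains the a-priori estimate, and Section \ref{s:aux} the construction of the comparison maps. Theorems \ref{t:main} and \ref{t:cont} are proved in Section \ref{s:proof}, and Theorem \ref{t:ex} in Section \ref{s:ex}.

\section{Preliminary results}\label{s:prel}

Unless otherwise stated, $c\ge1$ is a constant that depends only on the data and may change from line to line. Suprema of measurable functions are essential suprema, and $D$ acts on the space variables. Centers of balls and vertices of cylinders are omitted when they are clear from the context. We set
\[
\bar q=\max\{q,2\},
\]
and for $\lambda\ge1$ we use the intrinsic cylinders (see \cite{DiB})
\[
Q^\lambda_r(z_0)=B_r(x_0)\times(t_0-\lambda^{2-\bar q}r^2,t_0)\subset Q_r(z_0).
\]

We need two standard facts, for which see \cite[Lemma 6.1]{Giu} and \cite[Chapter I, Proposition 3.1]{DiB} respectively.

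\begin{lemma}\label{l:iter}
Let $\Phi:[s_0,s_1]\to[0,\infty)$ be bounded, and let $0<\vartheta<1$, $\gamma>0$ and $X,Y\ge0$. If
\[
\Phi(s)\le\vartheta\,\Phi(s')+\frac{X}{(s'-s)^\gamma}+Y\qquad\text{for }s_0\le s<s'\le s_1,
\]
then $\Phi(s_0)\le c(\vartheta,\gamma)\big(X(s_1-s_0)^{-\gamma}+Y\big)$.
\end{lemma}

\begin{lemma}\label{l:sob}
Let $B$ be a ball, $I$ an interval and $\chi=1+\frac2n$. Every $F\in L^\infty(I;L^2(B))\cap L^2(I;W^{1,2}_0(B))$ satisfies
\[
\int_{B\times I}|F|^{2\chi}\,dz\le c(n)\Big(\sup_{t\in I}\int_B F^2\,dx\Big)^{2/n}\int_{B\times I}|DF|^2\,dz .
\]
\end{lemma}

The next lemma is a one-sided inequality of Gagliardo--Nirenberg type.

\begin{lemma}\label{l:interp}
Let $s,h>0$ and $|e|=1$. Let $g$ be Lipschitz continuous in $B_{s+h}$, and let $W\in W^{1,2}(B_{s+h})$ be bounded and nonnegative, with $W\le\partial_eg$ a.e.\ in $\{W>0\}$. Then
\[
\int_{B_s}W^2\,dx\le\frac4h\,\sup_{B_s}W\int_{B_{s+h}}|g|\,dx+h^2\int_{B_{s+h}}|DW|^2\,dx .
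\]
\end{lemma}

\begin{proof}
For a.e.\ $x\in B_s$ the function $W$ is absolutely continuous on the segment $[x,x+he]$, and the assumption holds at almost every point of this segment. Let $k$ be the minimum of $W$ there. If $k>0$, then $\partial_eg\ge k$ a.e.\ on the segment, so that $kh\le g(x+he)-g(x)$. In any case $W(x)\le X(x)+Y(x)$, where
\[
X(x)=\frac{|g(x+he)|+|g(x)|}{h},\qquad Y(x)=\int_0^h|DW(x+\ell e)|\,d\ell .
\]
Multiplying by $W$ and using Young's inequality, we get $W^2\le2WX+Y^2$. We conclude by integrating over $B_s$, since $Y(x)^2\le h\int_0^h|DW(x+\ell e)|^2\,d\ell$.
\end{proof}

Finally, we fix a family of nonnegative smooth kernels with integral one, compactly supported in $B_\delta(0)\times(0,\delta)$. The subscript $\delta$ denotes convolution with them, so $u_\delta(\cdot,t)$ depends only on the values of $u$ at times earlier than $t$. If $u$ is a weak solution and $\sigma=A(t,Du)\in L^{q'}_{\rm loc}$, then
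\begin{equation}\label{moll}
\partial_tu_\delta-\dv\sigma_\delta=\mu_\delta
\end{equation}
on any given compact subset of $\Omega_T$, for small $\delta$. Multiplying \eqref{moll} by $\eta u_\delta(1+u_\delta^2)^{-1/2}$, with $0\le\eta\in C_0^\infty(\Omega_T)$, we obtain
\[
\sup_t\int\eta|u_\delta|\,dx\le\int\Big(|\eta_t|(1+|u_\delta|)+|\sigma_\delta|\big(|D\eta|+\eta|Du_\delta|\big)+\eta|\mu_\delta|\Big)\,dz .
\]
The right-hand side stays bounded as $\delta\to0$. Therefore $u\in L^\infty_{\rm loc}(0,T;L^1_{\rm loc}(\Omega))$, and $E(u;\cdot,R)$ is locally bounded for fixed $R$.

\section{The a-priori estimate}\label{s:apriori}

The directional derivatives of a solution of the homogeneous equation solve a linear equation
\begin{equation}\label{lin}
w_t-\dv\big(\cA(x,t)Dw\big)=0 .
\end{equation}
We begin with an estimate for \eqref{lin} in which the dependence on the ellipticity is explicit.

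\begin{proposition}\label{p:lin}
Let $0<a\le b$, $d>0$, $S\in\R$ and $|e|=1$. Consider the cylinders
\[
\mathcal C=B_d(y)\times\Big(\tau-\frac{d^2}{b},\tau\Big),\qquad
\mathcal C'=B_{d/2}(y)\times\Big(\tau-\frac{d^2}{4b},\tau\Big).
\]
Let $v,\varphi\in L^1(\mathcal C)$ have bounded spatial gradients, with $\partial_e\varphi\le S$. Suppose that $w=\partial_ev$ satisfies $Dw\in L^2(\mathcal C)$ and solves \eqref{lin} weakly in $\mathcal C$, where $\cA$ is bounded and measurable. Suppose also that
\begin{equation}\label{ab}
\langle\cA\zeta,\zeta\rangle\ge a|\zeta|^2,\qquad|\cA\zeta|^2\le b\,\langle\cA\zeta,\zeta\rangle
\qquad\text{a.e.\ in }\{w>S\},
\end{equation}
for all $\zeta\in\R^n$. Then
\begin{equation}\label{linest}
\sup_{\mathcal C'}w\le S+c(n)\Big(\frac ba\Big)^{\frac{n+1}{2}}\sup_{t}\frac1{d^{n+1}}\int_{B_d(y)}|v-\varphi|\,dx .
\end{equation}
\end{proposition}

\begin{proof}
In this proof $c$ depends only on $n$. We replace $v$ by $d^{-1}v(y+dx,\tau+d^2t/b)$, and we do the same for $\varphi$. This reduces us to $\mathcal C=Q_1$ and $b=1$, with $a$ replaced by $\theta=a/b\in(0,1]$. Set
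\[
W=(w-S)_+,\qquad g=v-\varphi,\qquad m=\sup_t\int_{B_1}|g|\,dx .
\]

\medskip
\textsc{Step 1. Energy estimate.}
Let $\frac12\le s<s'\le1$. Take a cut-off function $0\le\eta\le1$ that equals $1$ in $Q_s$, vanishes near the parabolic boundary of $Q_{s'}$, and satisfies $|D\eta|^2+|\eta_t|\le c(s'-s)^{-2}$. For $\gamma\ge1$ we test \eqref{lin} with $2\gamma\eta^2W^{2\gamma-1}$. This is justified by Steklov averaging, since $W$ is bounded. By the second inequality in \eqref{ab},
\begin{align*}
4\gamma\eta|D\eta|W^{2\gamma-1}|\cA DW|
&\le\gamma(2\gamma-1)\eta^2W^{2\gamma-2}\langle\cA DW,DW\rangle\\
&\quad+\frac{4\gamma}{2\gamma-1}|D\eta|^2W^{2\gamma}.
\end{align*}
The first term on the right is half of the diffusion term. Since $2\gamma-1\ge\gamma$, the first inequality in \eqref{ab} gives
\begin{equation}\label{cacc}
\sup_t\int\eta^2W^{2\gamma}\,dx+\theta\int\eta^2|D(W^\gamma)|^2\,dz\le\frac{c}{(s'-s)^2}\int_{Q_{s'}}W^{2\gamma}\,dz,
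\end{equation}
with $c$ independent of $\gamma$.

\medskip
\textsc{Step 2. Moser's iteration.}
We apply Lemma \ref{l:sob} to $\eta W^\gamma$. By \eqref{cacc} and $\theta\le1$,
\[
\int_{Q_s}W^{2\gamma\chi}\,dz\le\frac c\theta\Big(\frac1{(s'-s)^2}\int_{Q_{s'}}W^{2\gamma}\,dz\Big)^{\chi}.
\]
Let $s_i=s+2^{-i}(s'-s)$ and $Y_i=\big(\int_{Q_{s_i}}W^{2\chi^i}dz\big)^{\chi^{-i}}$. The last inequality, with $\gamma=\chi^i$ and radii $s_{i+1}<s_i$, reads
\[
Y_{i+1}\le\Big(\frac c\theta\Big)^{\chi^{-i-1}}\Big(\frac{4^{i+1}}{(s'-s)^2}\Big)^{\chi^{-i}}Y_i .
\]
We have $\sum_{i\ge0}\chi^{-i-1}=\frac n2$ and $\sum_{i\ge0}\chi^{-i}=\frac{n+2}2$. Hence, with $\Phi(s)=\int_{Q_s}W^2\,dz$,
\begin{equation}\label{moser}
\sup_{Q_s}W^2\le\frac{c\,\theta^{-n/2}}{(s'-s)^{n+2}}\,\Phi(s').
\end{equation}

\medskip
\textsc{Step 3. Interpolation.}
In $\{W>0\}$ we have $\partial_eg\ge w-S=W$. We may therefore apply Lemma \ref{l:interp} at almost every time, with
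\[
h=\varepsilon\sqrt\theta\,(s'-s),\qquad 0<\varepsilon\le\tfrac12 .
\]
We integrate over $t\in(-s^2,0)$. Then we use \eqref{moser}, and \eqref{cacc} with $\gamma=1$ between the radii $\frac{s+s'}2$ and $s'$. The result is
\begin{align*}
\Phi(s)&\le\frac{4m}{h}\sup_{Q_s}W+h^2\int_{Q_{(s+s')/2}}|DW|^2\,dz\\
&\le\frac{c\,m\,\theta^{-\frac{n+2}{4}}}{\varepsilon(s'-s)^{\frac{n+4}{2}}}\,\Phi(s')^{1/2}+c\,\varepsilon^2\Phi(s').
\end{align*}
We fix $\varepsilon=\varepsilon(n)$ so that $c\varepsilon^2\le\frac14$. By Young's inequality,
\[
\Phi(s)\le\frac12\Phi(s')+\frac{c\,m^2\theta^{-\frac{n+2}{2}}}{(s'-s)^{n+4}} .
\]
Lemma \ref{l:iter} yields $\Phi(\frac34)\le c\,m^2\theta^{-\frac{n+2}{2}}$. Inserting this in \eqref{moser}, with $s=\frac12$ and $s'=\frac34$, we find $\sup_{Q_{1/2}}W^2\le c\,m^2\theta^{-(n+1)}$, which is \eqref{linest}.
\end{proof}

We say that a function $v$ is \emph{regular} in a cylinder $Q$ if the following three conditions hold.
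\begin{itemize}
\item[(i)] $v$ and $Dv$ are bounded in $Q$, and $D^2v\in L^2_{\rm loc}(Q)$.
\item[(ii)] There is a bounded measurable matrix $\cA$ such that every directional derivative of $v$ solves \eqref{lin} weakly in $Q$.
\item[(iii)] A.e.\ in $\{|Dv|\ge2\}$, and for all $\zeta\in\R^n$,
\begin{equation}\label{reg}
\langle\cA\zeta,\zeta\rangle\ge\nu_1|Dv|^{p-2}|\zeta|^2,\qquad
|\cA\zeta|^2\le L_1|Dv|^{\bar q-2}\langle\cA\zeta,\zeta\rangle .
\end{equation}
\end{itemize}
The positive constants $\nu_1,L_1$ depend only on the data, and are fixed in Lemma \ref{l:comp}. The bounds in (i) and (ii) are used only qualitatively.

\begin{theorem}\label{t:apriori}
Assume \eqref{gap}, and let $2\le\lambda\le S\le2\lambda$. Let $v$ be regular in $Q_r^\lambda$, and let $\varphi\in L^1(Q^\lambda_r)$ satisfy $|D\varphi|\le S$. If
\[
m:=\sup_t\frac1{r^{n+1}}\int_{B_r}|v-\varphi|\,dx\le\lambda^\kappa,
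\]
then
\begin{equation}\label{apriori}
\sup_{Q^\lambda_{r/2}}|Dv|\le S+c_1\lambda^{1-\kappa}m,
\end{equation}
where $c_1\ge1$ depends only on the data.
\end{theorem}

\begin{proof}
Set $M(s)=\sup_{Q^\lambda_{sr}}|Dv|$. We first prove that
\begin{equation}\label{rough}
M(\tfrac34)\le c\lambda .
\end{equation}
Let $\frac34\le s<s'\le1$, and suppose that $M:=M(s')\ge4\lambda$. If $|e|=1$, then $2\le\frac M2\le|Dv|\le M$ a.e.\ in $\{\partial_ev>\frac M2\}\cap Q^\lambda_{s'r}$. By \eqref{reg}, condition \eqref{ab} holds on this set with
\[
a=c^{-1}M^{p-2},\qquad b=cM^{\bar q-2}\ge\lambda^{\bar q-2}.
\]
By \eqref{kappa}, $(b/a)^{\frac{n+1}2}\le cM^{1-\kappa}$. Moreover $\partial_e\varphi\le2\lambda\le\frac M2$.

Let $d=\frac12(s'-s)r$. For $(y,\tau)\in Q^\lambda_{sr}$, the cylinder $\mathcal C$ of Proposition \ref{p:lin} is compactly contained in $Q^\lambda_{s'r}$, and the corresponding cylinders $\mathcal C'$ cover $Q^\lambda_{sr}$. We apply the proposition at the level $\frac M2$, for a countable dense set of directions $e$. Young's inequality then gives
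\[
M(s)\le\frac M2+\frac{cM^{1-\kappa}m}{(s'-s)^{n+1}}\le\frac34M+\frac{c\,m^{1/\kappa}}{(s'-s)^{(n+1)/\kappa}} .
\]
If instead $M(s')<4\lambda$, then $M(s)\le4\lambda$. Since $m^{1/\kappa}\le\lambda$, in both cases
\[
M(s)\le\frac34M(s')+\frac{c\lambda}{(s'-s)^{(n+1)/\kappa}}+4\lambda,
\]
and \eqref{rough} follows from Lemma \ref{l:iter}.

By \eqref{rough}, we have $\lambda\le|Dv|\le c\lambda$ a.e.\ in $\{\partial_ev>S\}\cap Q^\lambda_{3r/4}$. Thus \eqref{ab} holds on this set with $a=c^{-1}\lambda^{p-2}$ and $b=c\lambda^{\bar q-2}$. We apply Proposition \ref{p:lin} again, now at the level $S$, with $d=r/8$ and $(y,\tau)\in Q^\lambda_{r/2}$. This gives \eqref{apriori}.
\end{proof}

\section{An auxiliary problem: the comparison estimate}\label{s:aux}

We now approximate a weak solution by regular functions. The error is given by the mass of $\mu$, and it does not involve the ellipticity constants.

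\begin{lemma}\label{l:comp}
Assume \eqref{H1}, \eqref{H2} and \eqref{gap}. Let $u$ be a weak solution of \eqref{eq}, let $Q^\lambda_{2r}(z_0)\Subset\Omega_T$, and let $\varsigma>0$. For every sufficiently small $\delta>0$ there is a function $v$, regular in $Q^\lambda_r(z_0)$, such that
\begin{equation}\label{comp}
\sup_t\int_{B_r}|u_\delta-v|\,dx\le|\mu|(Q^\lambda_{2r})+\varsigma .
\end{equation}
If $p=q=2$ and \eqref{H2} holds for all $\xi$, then \eqref{reg} holds a.e.\ in $Q^\lambda_r$.
\end{lemma}

\begin{proof}
We take $x_0=0$ and write $Q=Q_r^\lambda=B_r\times(t_1,t_0)$.

\medskip
\textsc{Step 1. The auxiliary problem.}
For $\delta<\frac12$, let $A^\delta(t,\cdot)$ be a standard mollification of $A(t,\cdot)$ in the variable $\xi$, with radius $\delta$. It is monotone. For $\varepsilon\in(0,1)$ set
\[
\tilde A(t,\xi)=A^\delta(t,\xi)+\varepsilon D\Psi(\xi),\qquad\Psi(\xi)=(1+|\xi|^2)^{q/2}.
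\]
The matrix $\tilde A_\xi$ is bounded for bounded $\xi$, uniformly in $t$, and
\begin{equation}\label{epsell}
\langle\tilde A_\xi(t,\xi)\zeta,\zeta\rangle\ge c^{-1}\varepsilon(1+|\xi|)^{q-2}|\zeta|^2\qquad\text{for all }\xi,\zeta .
\end{equation}
For $|\xi|\ge2$ the field $\tilde A$ satisfies \eqref{H2}, with constants that depend only on the data. Let $\mathcal S$ and $\mathcal K$ be the symmetric and antisymmetric parts of $\tilde A_\xi(t,\xi)$. For $|\xi|\ge2$ we then have
\begin{equation}\label{coco}
\begin{aligned}
|\tilde A_\xi\zeta|^2&\le2|\mathcal S|\langle\mathcal S\zeta,\zeta\rangle+2|\mathcal K|^2|\zeta|^2\\
&\le c(1+|\xi|)^{q-2}\langle\tilde A_\xi\zeta,\zeta\rangle\le c|\xi|^{\bar q-2}\langle\tilde A_\xi\zeta,\zeta\rangle .
\end{aligned}
\end{equation}

The field $\tilde A$ is monotone and coercive with standard $q$-growth. Moreover $W^{1,q}_0(B_r)\subset L^2(B_r)$, because $q\ge p>\frac{2n}{n+1}$. By the theory of monotone operators \cite[Chapitre 2]{Lio}, there is $v\in u_\delta+L^q(t_1,t_0;W_0^{1,q}(B_r))$, with $v_t\in L^{q'}(t_1,t_0;W^{-1,q'}(B_r))$, such that
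\[
v_t-\dv\tilde A(t,Dv)=0\quad\text{in }Q,\qquad v(\cdot,t_1)=u_\delta(\cdot,t_1).
\]

\medskip
\textsc{Step 2. Regularity of $v$.}
In this step $C$ may depend on $u_\delta$, $r$ and $\varepsilon$. For large $K$ consider $v^\pm=u_\delta\pm K(r^2-|x|^2)$. Since $|Dv^\pm|\le CK$, inequality \eqref{epsell} gives
\begin{align*}
\pm\big(v^\pm_t-\dv\tilde A(t,Dv^\pm)\big)&\ge-C+(2K-C)\tr\tilde A_\xi(t,Dv^\pm)\\
&\ge-C+C^{-1}\min\{K,K^{q-1}\}\ge0 .
\end{align*}
By the comparison principle, $|v-u_\delta|\le K(r^2-|x|^2)$ in $Q$.

For $h\in\R^n$, it follows that $|v(x+h,t)-v(x,t)|\le(C+2Kr)|h|$ on the parabolic boundary of $(B_r\cap(B_r-h))\times(t_1,t_0)$. The equation is invariant under translations in $x$ and under the addition of constants. So the comparison principle gives the same inequality in the interior, and $Dv\in L^\infty(Q)$.

The spatial difference quotients of $v$ are now uniformly bounded. They solve linear equations that are uniformly parabolic, with constants independent of the increment. Caccioppoli's inequality gives $D^2v\in L^2_{\rm loc}(Q)$, and each $\partial_ev$ solves \eqref{lin} with $\cA=\tilde A_\xi(t,Dv)$. By Step 1, \eqref{reg} holds with constants $\nu_1,L_1$ that depend only on the data. Thus $v$ is regular. If $p=q=2$ and \eqref{H2} holds for all $\xi$, the restriction $|\xi|\ge2$ in Step 1 is not needed.

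\medskip
\textsc{Step 3. The $L^1$-estimate.}
By \eqref{moll}, the function $g=u_\delta-v$ solves
\[
g_t-\dv\big(\sigma_\delta-\tilde A(t,Dv)\big)=\mu_\delta
\]
with zero initial and lateral values. Set $F=\sigma_\delta-A^\delta(t,Du_\delta)$. We use the monotonicity of $A^\delta$, the convexity of $\Psi$, and Young's inequality together with $\Psi(\xi)\ge|\xi|^q$. They give
\begin{align*}
\langle\sigma_\delta-\tilde A(t,Dv),Dg\rangle
&\ge-|F|\big(|Du_\delta|+|Dv|\big)+\varepsilon\Psi(Dv)-\varepsilon\Psi(Du_\delta)\\
&\ge-2\varepsilon\Psi(Du_\delta)-2\varepsilon^{-\frac1{q-1}}|F|^{q'}=:-G .
\end{align*}
We test the equation with $\mathcal T(g)$, where $\mathcal T(s)=\max\{-1,\min\{1,s/\sqrt\varepsilon\}\}$. Since $0\le\mathcal T'\le\varepsilon^{-1/2}$ and $\int_0^s\mathcal T\ge|s|-\sqrt\varepsilon$, we obtain
\begin{equation}\label{L1}
\sup_t\int_{B_r}|g|\,dx\le\int_Q|\mu_\delta|\,dz+\sqrt\varepsilon\,|B_r|+\frac1{\sqrt\varepsilon}\int_QG\,dz .
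\end{equation}

For small $\delta$ we have $\int_Q|\mu_\delta|\,dz\le|\mu|(Q^\lambda_{2r})$, because the mollification involves only earlier times. As $\delta\to0$, we have $Du_\delta\to Du$ in $L^q(Q)$ and $\sigma_\delta\to\sigma$ in $L^{q'}(Q)$. By \eqref{H1} and dominated convergence, also $A^\delta(t,Du_\delta)\to\sigma$ in $L^{q'}(Q)$. Hence $F\to0$ in $L^{q'}(Q)$, and the sum of the last two terms in \eqref{L1} tends to
\[
\sqrt\varepsilon\Big(|B_r|+2\int_Q\Psi(Du)\,dz\Big).
\]
We choose $\varepsilon$ so that this number is less than $\varsigma$. Then \eqref{comp} holds for all small $\delta$.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:cont}}\label{s:proof}

Fix $0\le\psi\in C_0^\infty(Q_1(0))$ with integral one. Let $\psi^\lambda_r$ be its rescaling to $Q^\lambda_r(z_0)$, again with integral one. Given $Q_R(z_0)\Subset\Omega_T$, we set
\[
r_j=2^{-j-2}R,\qquad\omega_j=\frac{|\mu|(Q_{2r_j}(z_0))}{r_j^{n+1}},\qquad j\ge0 .
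\]
Splitting the integral that defines $\bI^\mu$ over the intervals $(2r_j,4r_j)$, we see that
\begin{equation}\label{sum}
\sum_{j\ge0}\omega_j\le\sum_{j\ge0}\frac{|\mu|\big(\overline{Q_{2r_j}(z_0)}\cap\{t<t_0\}\big)}{r_j^{n+1}}\le c_n\,\bI^\mu(z_0,R),
\end{equation}
where $c_n$ depends only on $n$. We first prove an estimate that involves finitely many scales.

\begin{proposition}\label{p:finite}
Under the assumptions of Theorem \ref{t:main}, there is $c_0\ge2$, depending only on the data, with the following property. If $J\in\mathbb N$ and
\begin{equation}\label{lambda}
\lambda^\kappa\ge c_0\Big(1+E(u;z_0,R)+\sum_{j=0}^J\omega_j\Big),
\end{equation}
then
\begin{equation}\label{avg}
\Big|\int u\,D\psi^\lambda_{r_{J+1}}\,dz\Big|\le3\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Note that $\lambda\ge\lambda^\kappa\ge2$. We write $Q^j=Q^\lambda_{r_j}(z_0)$ and $E=E(u;z_0,R)$. For a function $g$ on $Q^j$ we set
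\[
\|g\|_j=\sup_t\frac1{r_j^{n+1}}\int_{B_{r_j}}|g|\,dx,
\]
where $t$ ranges over the time interval of $Q^j$. Clearly $\|g\|_{j+1}\le2^{n+1}\|g\|_j$.

By Lemma \ref{l:comp}, for all small $\delta$ there are functions $v_0,\dots,v_J$ such that $v_j$ is regular in $Q^j$ and
\begin{equation}\label{vj}
\|u_\delta-v_j\|_j\le\omega_j+2^{-j}.
\end{equation}
Let $v_{-1}=\bar u_\delta$ be the mollification of the mean value $\bar u(t)$ of $u$ on $B_R$. Then $Dv_{-1}=0$ and $\|u_\delta-v_{-1}\|_0\le4^{n+1}E$.

Set $m_j=\|v_j-v_{j-1}\|_j$. By the triangle inequality and \eqref{lambda},
\[
\sum_{j=0}^Jm_j\le c(n)\Big(1+E+\sum_{j=0}^J\omega_j\Big)\le\frac{\lambda^\kappa}{c_1},
\]
provided that $c_0\ge c(n)c_1$. Here $c_1$ is the constant of Theorem \ref{t:apriori}. In particular $m_j\le\lambda^\kappa$, and the levels
\[
S_{-1}=\lambda,\qquad S_j=S_{j-1}+c_1\lambda^{1-\kappa}m_j\quad(0\le j\le J)
\]
all belong to $[\lambda,2\lambda]$. We claim that
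\[
|Dv_j|\le S_j\quad\text{a.e.\ in }Q^{j+1},\qquad j=-1,0,\dots,J .
\]
This is clear for $j=-1$. If it holds for $j-1$, then it holds for $j$ by Theorem \ref{t:apriori}, applied in $Q^j$ with $v=v_j$, $\varphi=v_{j-1}$ and $S=S_{j-1}$.

The function $\psi^\lambda_{r_{J+1}}$ is supported in $Q^{J+1}$, and its gradient is bounded by $c/(r_J|Q^J|)$. By the claim and \eqref{vj},
\begin{align*}
\Big|\int u_\delta\,D\psi^\lambda_{r_{J+1}}\,dz\Big|
&\le\int|Dv_J|\,\psi^\lambda_{r_{J+1}}\,dz+c\,\|u_\delta-v_J\|_J\\
&\le2\lambda+c(\omega_J+1)\le3\lambda,
\end{align*}
if $c_0$ is large enough. We conclude by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that the potential is finite. Define $\lambda$ by
\[
\lambda^\kappa=c_0\big(1+E(u;z_0,R)+c_n\bI^\mu(z_0,R)\big).
\]
By \eqref{sum}, condition \eqref{lambda} holds for every $J$. Therefore $|\int Du\,\psi^\lambda_{r_{J+1}}dz|\le3\lambda$ for every $J$. The function $\psi_r^\lambda$ has integral one, is supported in $Q_r(z_0)$, and is bounded by $c(\lambda)/|Q_r|$. Since $z_0$ is a Lebesgue point, these integrals converge to $Du(z_0)$. Hence $|Du(z_0)|\le3\lambda$, which is \eqref{main}.
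\end{proof}

The same argument applies to limits of weak solutions.

\begin{corollary}\label{c:limit}
Assume \eqref{gap}. Let $u_k$ be weak solutions of $\partial_tu_k-\dv A_k(t,Du_k)=\mu_k$, where the fields $A_k$ satisfy \eqref{H1} and \eqref{H2} with the same constants. Suppose that $u_k\to u$ in $L^1_{\rm loc}(\Omega_T)$, that $\sup_t\int_\Omega|u_k|\,dx\le N$, and that
\[
\limsup_{k\to\infty}|\mu_k|(K)\le|\mu|(K)\qquad\text{for every compact }K\subset\Omega_T .
\]
If $Du\in L^1_{\rm loc}(\Omega_T)$, then for a.e.\ $z_0$ and every $Q_R(z_0)\Subset\Omega_T$,
\[
|Du(z_0)|\le C\big(1+\bI^\mu(z_0,R)+NR^{-n-1}\big)^{1/\kappa}.
\]
\end{corollary}

\begin{proof}
Let $z_0$ be a Lebesgue point of $Du$ with $|\mu|(\Omega\times\{t_0\})=0$; almost every point is of this kind. We may assume that $\bI^\mu(z_0,R)<\infty$, and we define
\[
\lambda^\kappa=c_0\big(2+2NR^{-n-1}+c_n\bI^\mu(z_0,R)\big).
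\]
Fix $J$. By the second inequality in \eqref{sum}, condition \eqref{lambda} holds for $u_k$ and $\mu_k$ when $k$ is large. Thus \eqref{avg} holds for $u_k$, and in the limit for $u$. We let $J\to\infty$ as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cont}]
By Theorem \ref{t:main}, $Du$ is locally bounded. The statement is local, so we may assume that $|Du|\le M$ in $\Omega_T$. From now on the constants may depend on $M$.

\medskip
\textsc{Step 1. Reduction to $p=q=2$.}
Let $\phi\in C_0^\infty(B_{M+2})$ be equal to $1$ in $B_{M+1}$. Let $H$ be a smooth convex function with bounded Hessian, such that $H=0$ in $B_M$ and $D^2H\ge\mathrm{Id}$ outside $B_{M+1}$. For large $K$, the field $\phi A+K\,DH$ satisfies \eqref{H1} and \eqref{H2} with $p=q=2$, for all $\xi$. It agrees with $A$ in $\overline{B_M}$, so we may replace $A$ by this field. Then $\kappa=1$ and $Q^\lambda_r=Q_r$.

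For $\xi\in\R^n$ and $k>0$, the function $k(u-\xi\cdot x)$ solves \eqref{eq} with datum $k\mu$ and with the field $\zeta\mapsto k\,[A(t,\xi+\zeta/k)-A(t,\xi)]$. This field has the same structure constants as $A$. We apply Theorem \ref{t:main}, divide by $k$ and let $k\to\infty$. We obtain
\begin{equation}\label{tilt}
|Du(z)-\xi|\le c\,\bI^\mu(z,\varrho)+c\,E(u-\xi\cdot x;z,\varrho)
\end{equation}
at every Lebesgue point $z$ with $Q_\varrho(z)\Subset\Omega_T$.

\medskip
\textsc{Step 2. The oscillation of $Du$.}
Let $Q_{8r}(z_1)\Subset\Omega_T$, and set $\iota(r)=\sup\bI^\mu(z,4r)$, the pointwise supremum over $z\in\overline{Q_r(z_1)}$. Then $|\mu|(Q_{2r}(z_1))\le c(n)\iota(r)r^{n+1}$. We take $r$ so small that $c(n)\iota(r)\le1$.

Let $v$ be given by Lemma \ref{l:comp} in $Q_r(z_1)$, with $\varsigma\le r^{n+1}$. Theorem \ref{t:apriori}, with $\varphi=u_\delta$ and $S=\lambda=M+2$, gives $|Dv|\le c$ in $Q_{r/2}(z_1)$. Equation \eqref{lin} is now uniformly parabolic. By the interior H\"older estimate of Nash and Moser \cite{Mos}, there are $\alpha\in(0,1)$, depending only on the data and $M$, and a vector $\xi_\delta$ with $|\xi_\delta|\le c$, such that
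\[
|Dv-\xi_\delta|\le c\,\theta^\alpha\quad\text{in }Q_{\theta r}(z_1),\qquad0<\theta\le\tfrac14 .
\]
Together with \eqref{comp}, this gives
\[
E(u_\delta-\xi_\delta\cdot x;z_1,\theta r)\le c\,\theta^\alpha+c\,\theta^{-n-1}\big(\iota(r)+\varsigma r^{-n-1}\big).
\]
We let $\varsigma,\delta\to0$ along a sequence for which $\xi_\delta\to\xi$ and $u_\delta(\cdot,t)\to u(\cdot,t)$ in $L^1(B_r)$ for a.e.\ $t$. The same bound, with $\varsigma=0$, then holds for $u-\xi\cdot x$.

For $z\in Q_{\theta r/2}(z_1)$ we have $E(\,\cdot\,;z,\theta r/2)\le2^{n+2}E(\,\cdot\,;z_1,\theta r)$. So \eqref{tilt} yields
\[
\sup_{Q_{\theta r/2}(z_1)}|Du-\xi|\le c\,\theta^\alpha+c\,\theta^{-n-1}\iota(r).
\]
Choosing first $\theta$ and then $r$, we make the right-hand side arbitrarily small, locally uniformly in $z_1$. Thus every point has neighborhoods on which the essential oscillation of $Du$ is arbitrarily small, and $Du$ has a continuous representative.
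\end{proof}

\section{Proof of Theorem \ref{t:ex}}\label{s:ex}

We raise the gradient at the origin by many small increments, each at its own scale. Each increment is produced by a source placed where the linearized equation transmits it most efficiently.

\begin{proof}[Proof of Theorem \ref{t:ex}]
Here $c$ depends only on $n,p,q$, and we write $[\xi]=(1+|\xi|^2)^{1/2}$. If $\beta=\frac n2(q-p)$, then $q\ge2$. Otherwise $p<2$, and we replace $q$ by $p$, which only strengthens \eqref{H1} and \eqref{H2} for gradient fields. In both cases the numbers $a=[s]^{p-2}$ and $b=[s]^{q-2}$ satisfy
\begin{equation}\label{abeta}
a^{\frac n2}\,b^{\frac12}\max\{1,b\}^{-\frac{n+1}{2}}=[s]^{-\beta}\qquad\text{for all }s\ge0 .
\end{equation}

\medskip
\textsc{Step 1. The integrand.}
For $\varepsilon>0$ set
\[
g(\xi)=[\xi]^{1-(q-p)},\qquad G=(\xi_n^2+g^2)^{1/2},\qquad f=[\xi]^p+\varepsilon[\xi]^{p-1}G .
\]
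We have $g\le G\le c[\xi]$, $|Dg|+|DG|\le c$ and $|D^2g|\le c[\xi]^{-1}$. Moreover
\[
D^2G=\frac{V\otimes V}{G^3}+\frac gG\,D^2g,\qquad V=g\,e_n-\xi_nDg,\qquad|V|\le cG .
\]
It follows that
\[
D^2f=D^2[\xi]^p+\varepsilon[\xi]^{p-1}\frac{V\otimes V}{G^3}+\varepsilon\mathcal R,\qquad|\mathcal R|\le c[\xi]^{p-2}.
\]
The middle term is nonnegative, and its norm is at most $c\varepsilon[\xi]^{p-1}/g=c\varepsilon[\xi]^{q-2}$. We fix $\varepsilon$ so small that $\varepsilon|\mathcal R|$ is at most half of the smallest eigenvalue of $D^2[\xi]^p$. Then $A=Df$ satisfies \eqref{H1} and \eqref{H2} for all $\xi$.

Since $f$ is even in each variable, $D^2f(se_1)$ is diagonal. Call its entries $a_1,\dots,a_n$. At $\xi=se_1$ the middle term equals $\varepsilon b\,e_n\otimes e_n$. Hence
\begin{equation}\label{eig}
c^{-1}a\le a_i\le ca\quad(i<n),\qquad c^{-1}b\le a_n\le cb .
\end{equation}

\medskip
\textsc{Step 2. The linearized equation.}
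Let $\rho(x,t)=\max\{|x|,|t|^{1/2}\}$ and
\[
P(F)=\int_{\{t<0\}}\frac{|F|}{\rho^{n+1}}\,dz,\qquad\mathcal L_s=\partial_t-\sum_{i=1}^na_i\,\partial_{x_i}^2 .
\]
By Fubini's theorem, $\bI^F(0,1)\le P(F)$. The quantity $P(F)$ does not change if $F$ is replaced by $r^{-1}F(x/r,t/r^2)$. We claim that for every $s\ge0$ there is $\Phi\in C_0^\infty(\R^{n+1})$ such that
\begin{equation}\label{bump}
\Phi=x_1\ \text{ near the origin},\qquad P(\mathcal L_s\Phi)\le c[s]^{-\beta}.
\end{equation}

Fix a nonzero $k\in C_0^\infty(\{y_n>1\}\times(-2,-1))$ that is odd in $y_1$ and satisfies $y_1k\ge0$. Let $U$ be the space-time convolution of $k$ with the heat kernel $\Gamma$. Then $U_t-\Delta U=k$, the function $U$ is odd in $y_1$, and
\[
\partial_{y_1}U(0,0)=\int\frac{y_1}{2|t|}\,\Gamma(y,|t|)\,k(y,t)\,dy\,dt>0 .
\]
We normalize $k$ so that $DU(0,0)=e_1$, and we set
\[
\Phi_0(x,t)=\sqrt{a_1}\;U\Big(\frac{x_1}{\sqrt{a_1}},\dots,\frac{x_n}{\sqrt{a_n}},t\Big).
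\]
By \eqref{eig}, the $L^1$-norm of $\mathcal L_s\Phi_0$ is at most $c\,a^{n/2}b^{1/2}$. On its support we have $\rho\ge\max\{1,\sqrt{a_n}\}$. By \eqref{abeta}, it follows that $P(\mathcal L_s\Phi_0)\le c[s]^{-\beta}$.

Take $\eta\in C_0^\infty(\R^{n+1})$ equal to $1$ near the origin, and let $\eta_r(x,t)=\eta(x/r,t/r^2)$. Set
\[
\Phi=\eta_{1/r}\Phi_0-\eta_r(\Phi_0-x_1).
\]
Then $\Phi=x_1$ near the origin. The function $\Phi_0$ vanishes for $t<-2$, and for $-2\le t\le0$ it has Gaussian decay in $x$, together with its derivatives. Hence $P(\mathcal L_s((1-\eta_{1/r})\Phi_0))\to0$ as $r\to0$. Near the origin, $\Phi_0-x_1=O(\rho^2)$ and $D(\Phi_0-x_1)=O(\rho)$. So $\mathcal L_s(\eta_r(\Phi_0-x_1))$ is bounded independently of $r$, and it is supported in $\{\rho\le cr\}$. Its contribution to $P$ is therefore $O(r)$. For $r$ small, depending on $s$, we obtain \eqref{bump}.

\medskip
\textsc{Step 3. The nonlinear equation.}
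Write $\mathcal N(u)=u_t-\dv Df(Du)$. If $\Phi$ satisfies \eqref{bump} for $s=s_0$, then
\[
h^{-1}\mathcal N(sx_1+h\Phi)=\Phi_t-\tr\big(D^2f(se_1+hD\Phi)\,D^2\Phi\big).
\]
The right-hand side is supported in a fixed compact set that does not contain the origin. It converges uniformly to $\mathcal L_{s_0}\Phi$ as $(s,h)\to(s_0,0)$. By the compactness of $[0,M]$, there is $h_0>0$ with the following property. For all $s\in[0,M]$ and $0<h\le h_0$ there is $\Phi\in C_0^\infty(\R^{n+1})$, equal to $x_1$ near the origin, such that
\begin{equation}\label{step}
P\big(\mathcal N(sx_1+h\Phi)\big)\le c\,h\,[s]^{-\beta}.
\end{equation}
The constant $c$ does not depend on $M$.

Choose an integer $N$ with $h=M/N\le\min\{h_0,1\}$, and let $u_0=0$. Suppose that $u_i\in C_0^\infty(\R^{n+1})$ equals $ih\,x_1$ in a neighborhood of the origin. Take $\Phi$ as in \eqref{step} with $s=ih$, and set
\[
u_{i+1}(x,t)=u_i(x,t)+h\,r\,\Phi(x/r,t/r^2).
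\]
We choose $r$ so small that the added term is supported in that neighborhood and is bounded by $1/N$. Then $u_{i+1}=(i+1)h\,x_1$ near the origin. By \eqref{step} and the scale invariance of $P$,
\[
P(\mathcal N(u_{i+1}))\le P(\mathcal N(u_i))+c\,h\,[ih]^{-\beta}.
\]
The function $u=u_N$ satisfies $|u|\le1$ and $Du(0)=Me_1$. With $\mu=\mathcal N(u)$, we have
\[
\bI^\mu(0,1)\le c\sum_{i=0}^{N-1}h\,[ih]^{-\beta}\le c\int_0^M\frac{ds}{(1+s)^\beta}.\qedhere
\]
\end{proof}

\end{document}
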